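\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\euler}{\mathsf{e}}
\begin{document}

\title{A Simple Approximation Algorithm\\ for Stochastic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the \emph{Stochastic Matching} problem, the edges of a weighted graph are present independently with known probabilities. An algorithm learns whether an edge is present by probing it, and must keep every present edge that it probes. Each node allows only a limited number of probes. Adamczyk, Brubach, Grandoni, Sankararaman, Srinivasan and Xu obtained a $0.39$-approximation for bipartite graphs by combining two LP-rounding algorithms.

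We give a short, elementary and self-contained proof of their theorem, with ratio $65/162>0.4$. Our algorithm solves no linear program. It makes four greedy passes over one side of the graph, raising prices on the other side, and then probes in reverse order. A one-line recurrence shows that the prices are large, and a telescoping sum shows that the algorithm earns them.
\end{abstract}

\section{Introduction}

In kidney exchange and in online dating, a matching has to be formed before it is known which pairs are compatible. Compatibility can be tested, but a successful test commits the pair, and each participant tolerates only a few tests. The stochastic-matching problem of Chen et al.~\cite{CIKMR} models this situation.

The weighted problem is usually approached by rounding a linear program (LP), and most of the effort goes into analyzing the rounding. In this paper we show that the main theorem of Adamczyk et al.~\cite{ABGSSX} follows from a direct greedy argument.

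\subsection{Definitions and Notation}

An instance is a simple graph $G=(V,E)$ with the following data.
\begin{itemize}
\item Every edge $e$ has a probability $p_e\in[0,1]$ of being \emph{present}, independently of the other edges.
\item Every edge $e$ has a weight $w_e\ge0$.
\item Every node $v$ has an integer \emph{timeout} $t_v\ge1$.
\end{itemize}
We write $\delta(v)$ for the set of edges at $v$. A node $v$ is \emph{open} if it is unmatched and fewer than $t_v$ edges of $\delta(v)$ have been probed, and \emph{closed} otherwise. A strategy repeatedly and adaptively picks an unprobed edge with two open endpoints and probes it. If the edge is present, it joins the matching. Let $\OPT$ be a strategy that maximizes the expected weight of the final matching, and let $\ex{\OPT}$ be this maximum.

\begin{definition}
An \emph{expected $c$-approximation algorithm} is a randomized polynomial-time strategy whose matching has expected weight at least $c\cdot\ex{\OPT}$ on every instance.
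\end{definition}

For bipartite graphs, Bansal et al.~\cite{BGLMNR} obtained the ratio $1/3$. This was raised to $0.351$ in~\cite{AGM} and to $0.39$ (more precisely, $0.3933\ldots$) in~\cite{ABGSSX}. The best ratio we know of is $0.58$, due to Derakhshan, Ghasemi and MacRury~\cite{DGM}. For general graphs, the ratio $0.269$ appears in~\cite{AGM,ABGSSX} and $0.31$ in~\cite{BCNSX}. The later ratios $0.382$~\cite{BGMMS} and $0.395$~\cite{PRSW} require all timeouts to be at least $2$, as pointed out in~\cite{DGM}.

\subsection{Our Results}

Our main result is a simple proof of the following theorem, which contains Theorem~1 of~\cite{ABGSSX} (see Section~\ref{sec:bip}).

\begin{theorem}\label{thm:bip}
Stochastic Matching in bipartite graphs, with arbitrary timeouts on both sides, has an expected $c$-approximation algorithm with $c=\frac{65}{162}>0.4$.
\end{theorem}

The proof in~\cite{ABGSSX} solves an LP, applies the dependent rounding of Gandhi et al.~\cite{GKPS}, and orders the edges by truncated exponential clocks. Negative correlation and Jensen's inequality then show that an edge $e$ retains a fraction $g(p_e)$ of its LP value, where $g(p)=(1-(1-p)^{1+2/p})/(2+p)$. Since $g(1)=1/3$, a second rounding algorithm is needed for large probabilities. The two are balanced by a minimax argument that bounds $g$ from below by its chord.\footnote{In~\cite{ABGSSX} the chord bound is deduced from concavity of $g$. It needs a separate argument, because $g(p)=1/(2+p)+O((1-p)^3)$ is not concave near $p=1$.} The stronger result of~\cite{DGM} solves an exponential-size configuration LP through its dual, and rounds it with a contention resolution scheme whose worst case is found by an exchange argument. The ratio $0.47$ stated there for a plainer rounding rests on the same LP.

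We instead keep one price for each node on one side of the graph. The nodes on the other side take turns. Each computes its best probing list at the current prices, and adds a quarter of the net value of that list to the prices of the nodes it uses. After four passes, each node keeps one of its four lists at random, and the kept lists are executed from newest to oldest. The analysis has two steps: the prices add up to at least $\frac{65}{162}\ex{\OPT}$, and every priced node earns at least its price in expectation. It uses no LP solver, no rounding theorem and no calculus, and it treats large and small probabilities alike.

A small change to the algorithm handles general graphs (see Section~\ref{sec:gen}).

\begin{theorem}\label{thm:gen}
Stochastic Matching in general graphs, with arbitrary timeouts, has an expected $0.33$-approximation algorithm.
\end{theorem}

Both theorems compare the algorithm directly with $\OPT$. We make no claim about the gap of the LP in~\cite{ABGSSX}.

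\subsection{Other Related Work}

The closest precedent for our method comes from revenue management. Rusmevichientong, Sumida and Topaloglu~\cite{RST} and Ma et al.~\cite{MRST} compute resource prices by a greedy recursion that runs backwards in time. One pass of our algorithm is a recursion of their kind, and Lemma~\ref{lem:earn} is the corresponding guarantee. Choosing by residual profit and then unwinding in reverse order is also the pattern of local-ratio algorithms~\cite{BBFNS}. The recurrence in Lemma~\ref{lem:large} is of the type familiar from continuous greedy~\cite{CCPV}, and prices that fall over time are used for prophet secretary problems in~\cite{EHKS}.

The dynamic program of Lemma~\ref{lem:dp} is due to Purohit et al.~\cite{PGR} and Brubach et al.~\cite{BGMS}. Lemma~\ref{lem:opt} is the fact behind the configuration LPs of~\cite{BM,DGM}. We prove both in full. Simulated probes are a standard device, used for instance in~\cite{ABGSSX}, and the random split of the nodes in Section~\ref{sec:gen} goes back to~\cite{BGLMNR}.

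What we add is to run the backward recursion several times over the same nodes, with each node using just one of its lists. The analysis survives because this exclusivity can only reduce blocking. It is the repetition that lifts the guarantee from $1/3$ to above $0.4$.

\section{Stochastic Matching in Bipartite Graphs}\label{sec:bip}

In this section we prove Theorem~\ref{thm:bip}. We first treat a single node, and then state and analyze the algorithm.

\subsection{Probing at One Node}

A \emph{list at $u$} is a sequence $L$ of at most $t_u$ distinct edges of $\delta(u)$, possibly empty. If we probe $L$ in order until the first success, we reach $e\in L$ with probability
\[
q_L(e):=\prod_{f\text{ before }e\text{ in }L}(1-p_f).
\]
Suppose that probing $e\in\delta(u)$ pays a \emph{reward} $r_e\in\mathbb{R}$, whatever the outcome. The \emph{value} of $L$ is $\val_r(L):=\sum_{e\in L}q_L(e)\,r_e$. The next two lemmas hold in any graph.

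\begin{lemma}\label{lem:dp}
In polynomial time one can find a list at $u$ that has maximum value and contains only edges of positive reward.
\end{lemma}

\begin{proof}
Deleting from a list its last edge of non-positive reward does not lower the value, so we may discard all such edges. If $e$ directly precedes $f$ in $L$, swapping them changes the value by $q_L(e)(p_er_f-p_fr_e)$. Hence some optimal list is a subsequence of $e_1,\dots,e_d$, the edges of positive reward in non-decreasing order of $p_e/r_e$. The best value $F(i,t)$ of a subsequence of $e_i,\dots,e_d$ with at most $t$ edges satisfies
\[
F(i,t)=\max\{F(i+1,t),\ r_{e_i}+(1-p_{e_i})F(i+1,t-1)\},
\]
with $F(d+1,t)=F(i,0)=0$. We read off the list from $F(1,\min\{t_u,d\})$.\qed
\end{proof}

From now on, $x_e$ denotes the probability that $\OPT$ probes $e$.

\begin{lemma}\label{lem:opt}
For every node $u$ and all rewards $r$, some list at $u$ has value at least $\sum_{e\in\delta(u)}x_er_e$.
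\end{lemma}

\begin{proof}
Condition on the coins of $\OPT$ and on the states of all edges outside $\delta(u)$. This determines the list $L$ of edges that $\OPT$ probes at $u$ for as long as these probes fail. After a success, it probes nothing more at $u$. The conditioning does not affect the states of the edges in $\delta(u)$, so the conditional expected reward of the probes at $u$ is $\val_r(L)$. Thus $\sum_{e\in\delta(u)}x_er_e$ is an average of values of lists.\qed
\end{proof}

\subsection{The Algorithm}

Let $A$ and $B$ be the two sides of $G$. We write edges as $e=uv$ with $u\in A$ and $v\in B$, and define the \emph{size} of $e$ as
\[
s_e:=p_e+\frac1{t_v}.
\]
The two terms are the chance that a probe of $e$ matches $v$, and the fraction of the timeout of $v$ that the probe uses. The algorithm has an integer parameter $k$, which will be $4$.

\paragraph{Planning phase.}
Give every $v\in B$ the \emph{price} $\pi_v:=0$. Make $k$ passes over $A$. In each pass, do the following for every $u\in A$ in turn.
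\begin{enumerate}
\item Set $r_e:=w_ep_e-s_e\pi_v$ for every $e=uv\in\delta(u)$.
\item Create a list $L$ at $u$ by applying Lemma~\ref{lem:dp} to these rewards.
\item For every $e=uv\in L$, increase $\pi_v$ by $q_L(e)\,r_e/k$.
\end{enumerate}

\paragraph{Probing phase.}
Every $u\in A$ independently \emph{activates} one of its $k$ lists, uniformly at random. Go through all $k|A|$ lists in reverse order of creation, skipping the inactive ones. In an active list, \emph{try} the edges in order until one succeeds, where trying $e=uv$ means the following.
\begin{itemize}
\item If $v$ is open, probe $e$. The try succeeds if $e$ is present.
\item If $v$ is closed, only simulate the probe: toss a coin that succeeds with probability $p_e$.
\end{itemize}

This is a legal strategy. A node of $A$ uses a single list and stops at its first success, and a node of $B$ is probed only while it is open. The running time is polynomial, since there are $k|A|$ calls to Lemma~\ref{lem:dp} and each adds only polynomially many bits to a common denominator of the prices. Note that the planning phase is deterministic and that prices never decrease.

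\subsection{Analysis}

From here on, $\pi_v$ denotes the final price of $v$. We first show that the prices are large.

\begin{lemma}\label{lem:large}
$\displaystyle\sum_{v\in B}\pi_v\ \ge\ \tfrac12\left(1-(1+2/k)^{-k}\right)\ex{\OPT}$.
\end{lemma}

\begin{proof}
The decision to probe $e$ is independent of the state of $e$, so $\OPT$ matches $e$ with probability $p_ex_e$. It matches each $v\in B$ at most once and probes at most $t_v$ edges at $v$. Hence
\begin{equation}\label{eq:opt}
\ex{\OPT}=\sum_{e\in E}w_ep_ex_e
\qquad\text{and}\qquad
\sum_{e\in\delta(v)}s_ex_e\le2 .
\end{equation}
Let $\pi_v^i$ be the price of $v$ after pass $i$, and let $\Pi_i:=\sum_{v}\pi^i_v$, so $\Pi_0=0$. Creating a list $L$ raises the sum of the prices by $\val_r(L)/k$. During pass $i$, the reward of $e=uv$ is at least $w_ep_e-s_e\pi_v^i$. Applying Lemma~\ref{lem:opt} to each $u\in A$, and then~\eqref{eq:opt}, we get
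\begin{equation}\label{eq:rec}
\Pi_i-\Pi_{i-1}\ \ge\ \frac1k\sum_{e=uv\in E}x_e\left(w_ep_e-s_e\pi_v^i\right)\ \ge\ \frac1k\left(\ex{\OPT}-2\Pi_i\right).
\end{equation}
For $D_i:=\ex{\OPT}-2\Pi_i$ this says $D_i\le D_{i-1}/(1+2/k)$. So $D_k\le(1+2/k)^{-k}\,\ex{\OPT}$, which is the claim.\qed
\end{proof}

We next show that the algorithm earns the prices.

\begin{lemma}\label{lem:earn}
For every $v\in B$, the expected weight that the algorithm matches at $v$ is at least $\pi_v$.
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_m$ be the lists that contain an edge to $v$, in order of creation, and let $e_j$ be that edge in $L_j$. (The same edge may occur for several $j$.) Write $p_j,w_j,s_j$ for its parameters and $r_j>0$ for its reward when $L_j$ was created. Put $y_j:=q_{L_j}(e_j)/k$, and let $P_j$ be the price of $v$ just after the increase due to $L_j$. With $P_0=0$ we have $P_m=\pi_v$ and
\begin{equation}\label{eq:price}
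y_jr_j=P_j-P_{j-1},\qquad w_jp_j=r_j+s_jP_{j-1}.
\end{equation}
Let $z_j$ be the probability that $e_j$ is really probed as part of $L_j$, and let $a_j:=1-\sum_{l>j}s_lz_l$ for $0\le j\le m$. We claim that
\begin{equation}\label{eq:claim}
z_j\ge y_ja_j\qquad\text{for }1\le j\le m.
\end{equation}

Let $C$ be the event that $v$ is closed when the probing phase comes to $L_j$, whether or not $L_j$ is active. All earlier probes at $v$ come from lists $L_l$ with $l>j$. So $v$ has been matched with probability $\sum_{l>j}p_lz_l$. By Markov's inequality, it has received $t_v$ probes with probability at most $\sum_{l>j}z_l/t_v$. Adding the two gives $\Pr[C]\le1-a_j$.

Every try of an edge $e$, real or simulated, succeeds with probability $p_e$ independently of the past. We may therefore imagine that each $u\in A$ draws in advance its active list and an outcome for each of its edges. These draws determine all tries of $u$ and their outcomes, and they are independent across nodes. Moreover, $v$ is closed exactly when the tries at $v$ so far include a success or number at least $t_v$, because until then all of them are real.

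Now let $L_j$ be a list at $u$. Let $R$ be the event that $e_j$ is tried as part of $L_j$, so $\Pr[R]=y_j$. Let $C'$ be the event that the tries at $v$ made before $L_j$ \emph{by nodes other than $u$} include a success or number at least $t_v$. Then $C'\subseteq C$, and $C'$ is independent of $R$. If $R$ occurs, then $u$ has made no earlier try at $v$, so $e_j$ is really probed unless $C'$ occurs. Therefore $z_j=y_j(1-\Pr[C'])\ge y_j(1-\Pr[C])\ge y_ja_j$, which proves~\eqref{eq:claim}.

By~\eqref{eq:price}, \eqref{eq:claim} and the identity $s_jz_j=a_j-a_{j-1}$,
\[
z_jw_jp_j\ =\ z_jr_j+s_jz_jP_{j-1}\ \ge\ a_j(P_j-P_{j-1})+(a_j-a_{j-1})P_{j-1}\ =\ a_jP_j-a_{j-1}P_{j-1}.
\]
Sum over $j$. The left side gives the expected weight matched at $v$, and the right side telescopes to $a_mP_m=\pi_v$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:bip}]
Take $k=4$. By Lemmas~\ref{lem:earn} and~\ref{lem:large}, the expected weight of the matching is
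\[
\ex{\ALG}\ \ge\ \sum_{v\in B}\pi_v\ \ge\ \frac12\left(1-\frac{16}{81}\right)\ex{\OPT}\ =\ \frac{65}{162}\,\ex{\OPT}.
\]
\qed
\end{proof}

Three passes already give $49/125=0.392$. As $k$ grows, the guarantee tends to $(1-\euler^{-2})/2>0.432$.

\section{Stochastic Matching in General Graphs}\label{sec:gen}

In this section we prove Theorem~\ref{thm:gen}. Let $k$ be a multiple of $5$. In the planning phase, every node now both creates lists and carries a price. When $u$ creates a list, the edge $e=uv$ has size $p_e+1/t_v$. Steps 1--3 are unchanged, but we make only $2k/5$ passes over $V$.

In the probing phase, every node independently activates at most one of its lists, each with probability $1/k$. With the remaining probability $3/5$ it activates none and is called \emph{passive}. A try of $uv$ by $u$ is a real probe if $v$ is passive and open, and is simulated otherwise. This is legal: a non-passive node takes part only in the probes of its own list, and a passive node is probed only while it is open.

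\begin{proof}[of Theorem~\ref{thm:gen}]
Each pass considers every edge from both ends, while the sizes charged to a node still satisfy~\eqref{eq:opt}. So~\eqref{eq:rec} becomes $\Pi_i-\Pi_{i-1}\ge\frac1k(2\,\ex{\OPT}-2\Pi_i)$, which gives
\[
\sum_{v\in V}\pi_v\ \ge\ \left(1-(1+2/k)^{-2k/5}\right)\ex{\OPT}.
\]
As before, let each node draw in advance its choice of list and its own outcome for each incident edge. Condition on $v$ being passive. This does not affect the draws of the other nodes. So the proof of Lemma~\ref{lem:earn}, applied to their lists, shows that the conditional expected weight matched at $v$ is at least $\pi_v$. Every matched edge has exactly one passive endpoint, and hence $\ex{\ALG}\ge\frac35\sum_{v}\pi_v$. As $k$ grows, the resulting ratio tends to $\frac35(1-\euler^{-4/5})=0.3304\ldots$, so a large enough constant $k$ gives $0.33$.\qed
\end{proof}

\begin{thebibliography}{99}

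\bibitem{ABGSSX}
M.~Adamczyk, B.~Brubach, F.~Grandoni, K.~A. Sankararaman, A.~Srinivasan, and P.~Xu.
Improved approximation algorithms for stochastic-matching problems.
arXiv preprint, October 2020.

\bibitem{AGM}
M.~Adamczyk, F.~Grandoni, and J.~Mukherjee.
Improved approximation algorithms for stochastic matching.
In \emph{ESA}, pages 1--12, 2015.

\bibitem{BGLMNR}
N.~Bansal, A.~Gupta, J.~Li, J.~Mestre, V.~Nagarajan, and A.~Rudra.
When LP is the cure for your matching woes: Improved bounds for stochastic matchings.
\emph{Algorithmica}, 63:733--762, 2012.

\bibitem{BBFNS}
A.~Bar-Noy, R.~Bar-Yehuda, A.~Freund, J.~Naor, and B.~Schieber.
A unified approach to approximating resource allocation and scheduling.
\emph{J. ACM}, 48(5), 2001.

\bibitem{BCNSX}
A.~Baveja, A.~Chavan, A.~Nikiforov, A.~Srinivasan, and P.~Xu.
Improved bounds in stochastic matching and optimization.
\emph{Algorithmica}, 80:3225--3252, 2018.

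\bibitem{BM}
A.~Borodin and C.~MacRury.
Online bipartite matching in the probe-commit model.
arXiv:2303.08908.

\bibitem{BGMMS}
B.~Brubach, N.~Grammel, W.~Ma, C.~MacRury, and A.~Srinivasan.
Improved guarantees for offline stochastic matching via new ordered contention resolution schemes.
arXiv:2106.06892, revised version.

\bibitem{BGMS}
B.~Brubach, N.~Grammel, W.~Ma, and A.~Srinivasan.
Follow your star: New frameworks for online stochastic matching with known and unknown patience.
In \emph{AISTATS}, 2021.

\bibitem{CCPV}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a monotone submodular function subject to a matroid constraint.
\emph{SIAM J. Comput.}, 40(6), 2011.

\bibitem{CIKMR}
N.~Chen, N.~Immorlica, A.~R. Karlin, M.~Mahdian, and A.~Rudra.
Approximating matches made in heaven.
In \emph{ICALP}, 2009.

\bibitem{DGM}
M.~Derakhshan, A.~Ghasemi, and C.~MacRury.
Approximation algorithms for action-reward query-commit matching.
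arXiv:2603.13487, 2026.

\bibitem{EHKS}
S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla.
Prophet secretary for combinatorial auctions and matroids.
In \emph{SODA}, 2018.

\bibitem{GKPS}
R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan.
Dependent rounding and its applications to approximation algorithms.
\emph{J. ACM}, 53(3), 2006.

\bibitem{MRST}
Y.~Ma, P.~Rusmevichientong, M.~Sumida, and H.~Topaloglu.
An approximation algorithm for network revenue management under nonstationary arrivals.
\emph{Operations Research}, 2020. doi:10.1287/opre.2019.1931.

\bibitem{PRSW}
T.~Pollner, M.~Roghani, A.~Saberi, and D.~Wajc.
Improved online contention resolution for matchings and applications to the gig economy.
In \emph{EC}, 2022. arXiv:2205.08667.

\bibitem{PGR}
M.~Purohit, S.~Gollapudi, and M.~Raghavan.
Hiring under uncertainty.
In \emph{ICML}, 2019. arXiv:1905.02709.

\bibitem{RST}
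P.~Rusmevichientong, M.~Sumida, and H.~Topaloglu.
Dynamic assortment optimization for reusable products with random usage durations.
\emph{Management Science}, 2020. doi:10.1287/mnsc.2019.3346.

\end{thebibliography}

\end{document}
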